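\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{The canonical ring of a $G$-variety}
\author{Claude}
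\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a canonical ring to any variety with a finite group action and show that a single fixed point can force it to be large. Suppose $(\Z/p)^n$ acts faithfully on a smooth projective $n$-fold and fixes a point at which the $n$ coordinate curves are irrational. Then the action has a canonical model and a finite normalizer in the birational automorphism group, and the variety itself is of general type if $p>3n$. As an application, we solve the linearization problem for abelian groups of rank $n$ on smooth projective $n$-folds of Picard number one. For such actions with a fixed point, every equivariant birational map is an isomorphism, except on projective spaces and quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Two actions of a finite group $G$ on projective varieties are \textit{$G$-birationally equivalent} if a birational map intertwines them. For rational varieties, deciding this equivalence is the conjugacy problem for finite subgroups of the Cremona group $\Cr_n$. Its best known case is the \textit{linearization problem}, which asks whether an action is equivalent to the one on $\PP(V)$ for a representation $V$.

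There are two main approaches. The Sarkisov program gives complete answers, as for the linearization problem for surfaces \cite{PSY}, but in practice it requires small dimension or some form of birational rigidity. Invariants such as the equivariant Burnside class \cite{KT1,KT2} are available in all dimensions, but they provide obstructions rather than a classification. Esser \cite{Esser} added to these the top homology of the \textit{dual complex} $\mathcal{D}_G(X)$, which records the intersections of the divisors with nontrivial generic stabilizer. He used it to show that an abelian group of rank $n$ never acts linearizably on a smooth hypersurface of dimension $n\geq 3$ and degree at least $3$. Abelian groups of large rank are also studied in \cite{KZ,Loginov,Moraga}.

In this paper, we show that the same divisors lead to a classification by canonical models, even on rational varieties. Let $D$ be the sum of the divisors fixed by an element of a given prime order $p$. The log canonical ring of $K_X+D$, computed on a suitable model, is a $G$-birational invariant (Proposition~\ref{invariance}). When $K_X+D$ is big, we say that $X$ is of \textit{$G$-general type}. In that case $G$-birational equivalence becomes isomorphism of canonical models, and the normalizer of $G$ in $\Bir(X)$ is finite (Theorem~\ref{models}).

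Our main results detect this positivity at one point. Suppose that a subgroup $(\Z/p)^n\subset G$ fixes a point $x$ of a smooth projective $n$-fold $X$. Exactly $n$ curves through $x$ are fixed pointwise by subgroups of index $p$; we call them the \textit{axes} at $x$. We prove the following.
\begin{enumerate}
\item The divisor $K_X+D$ is pseudoeffective. If no axis is rational, then $X$ is of $G$-general type (Theorem~\ref{positivity}, which also treats groups of smaller rank). This hypothesis holds whenever the dual complex branches along every facet of one top-dimensional simplex (Corollary~\ref{thick}).
\item If no axis is rational and $p>3n$, then $X$ is of general type in the usual sense (Theorem~\ref{largep}). This fails for every odd prime $p\leq 2n+1$.
\item If $X$ has Picard number one and is neither $\PP^n$ nor a quadric, then every $G$-birational map from $X$ to a smooth projective $G$-variety of Picard number one is an isomorphism (Theorem~\ref{torelli}).
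\end{enumerate}
No positivity is assumed in (1) or (2). Statement (3) extends Esser's theorem from hypersurfaces to all smooth varieties of Picard number one, and strengthens its conclusion from non-linearizability to a full birational classification. It also shows that $\Cr_n$ has finite maximal abelian subgroups for every $n\geq 3$ (Example~\ref{cremona}). We do not settle the linearization problem in higher Picard number (see Example~\ref{cy}), nor Esser's question about groups of small rank on hypersurfaces of small degree.

For surfaces, the use of adjoint systems of a fixed curve goes back to Castelnuovo; see \cite{BB,BPV}. Following log canonical centers through the minimal model program is a theme of \cite{dFKX} and \cite[Chapter 4]{Kollar}. What the group adds is that a cyclic action on $\PP^1$ has a second fixed point. Together with a vanishing theorem, this keeps the minimal model program from ever reaching $x$.

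\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic zero, and $G$ is a finite group. A \textit{$G$-variety} is a normal irreducible projective variety with a faithful $G$-action. We follow \cite{Kollar} for pairs, except that $a(E,X,\Delta)$ denotes the log discrepancy. A \textit{divisor over} $X$ is a prime divisor on a normal birational model, identified with its valuation. A \textit{stratum} of a simple normal crossings (snc) divisor is a component of an intersection of its components. We count the ambient variety as a stratum and as an lc center. By convention, a point is not uniruled and is of general type, with canonical volume $1$.

\section{Canonical Rings}

Fix a prime $p$, and let $X$ be a $G$-variety of dimension $n$. The \textit{inertia group} of a divisor $E$ over $X$ consists of the elements of $G$ that preserve the valuation and act trivially on its residue field. We call $E$ \textit{$p$-inertial} if $p$ divides the order of this group. Let $D_X$ be the sum of the $p$-inertial prime divisors lying on $X$.

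\begin{definition}
For a rational number $t\in[0,1]$, let $R_m(X,t)$ be the space of rational $m$-canonical forms $\omega$ such that, for every divisor $E$ over $X$,
\[
\ord_E(\omega)\geq
\begin{cases}
-mt & \text{if $E$ is $p$-inertial},\\
0 & \text{otherwise}.
\end{cases}
\]
The \textit{canonical ring of weight $t$} is $R(X,t)\coloneqq\bigoplus_{m\geq0}R_m(X,t)$.
\end{definition}

This ring depends only on the action of $G$ on $k(X)$. Although its definition involves infinitely many valuations, it can be computed on one model.

\begin{proposition}\label{invariance}
Let $X$ be smooth and let $B\leq D_X$ be a $G$-invariant reduced snc divisor. Then
\[
H^0(X,mK_X+\lfloor mt\rfloor B)\subset R_m(X,t),
\]
with equality if $B=D_X$.
\end{proposition}

\begin{proof}
Let $\omega$ belong to the left side and let $E$ be a divisor over $X$. Then $\ord_E(\omega)\geq m(a(E,X,tB)-1)$, where
\[
a(E,X,tB)=(1-t)\,a(E,X,0)+t\,a(E,X,B).
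\]
Here $a(E,X,0)\geq1$, and $a(E,X,B)$ is a nonnegative integer. Hence $\ord_E(\omega)\geq -mt$, and $\ord_E(\omega)\geq0$ unless $a(E,X,B)=0$. We must show that $E$ is $p$-inertial in the remaining case.

In that case, the center of $E$ is a stratum $Z\subset B_1\cap\cdots\cap B_s$ of codimension $s$. The valuation is monomial in local equations $x_1,\ldots,x_s$ of these components, with coprime weights $w_1,\ldots,w_s$. Fix a primitive $p$th root of unity $\zeta$. Let $g_i\in G$ fix $B_i$ pointwise and act on its conormal bundle by $\zeta$. Since $g_i$ permutes the components of $B$ and fixes $B_i\cap B_j$, it preserves every $B_j$. For $j\neq i$, it multiplies $x_j$ by a unit equal to $1$ along $B_i$.

It follows that $g=\prod_i g_i^{w_i}$ preserves the valuation. On the associated graded ring $k(Z)[x_1,\ldots,x_s]$, it acts by $\zeta^d$ in degree $d$. Thus $g$ lies in the inertia group of $E$ and has order divisible by $p$.

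When $B=D_X$, the opposite inclusion follows by considering only the divisors on $X$.
\end{proof}

Every $G$-variety is $G$-birational to a smooth one with abelian stabilizers \cite{RY1}. On such a model $D_X$ is snc. Indeed, its components are smooth, and those through a point become coordinate hyperplanes when the stabilizer of the point is diagonalized.

\begin{definition}
We say that $X$ is of \textit{$G$-general type} (at $p$) if
\[
\limsup_{m\to\infty}\ \dim R_m(X,1)/m^n>0.
\]
Equivalently, $K_X+D_X$ is big on one, hence every, smooth model with abelian stabilizers.
\end{definition}

Enlarging the group enlarges the ring. So $X$ is of $G$-general type as soon as it is of $A$-general type for some subgroup $A\subset G$.

\begin{theorem}\label{models}
Let $X$ be of $G$-general type, and fix a rational number $t<1$ sufficiently close to $1$. Then $R(X,t)$ is finitely generated, and the \emph{canonical model} $X_t\coloneqq\Proj R(X,t)$ is $G$-birational to $X$. Every $G$-birational map $X\dashrightarrow X'$ induces an isomorphism $X_t\cong X'_t$. The normalizer of $G$ in $\Bir(X)$ is finite.
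\end{theorem}

\begin{proof}
Assume that $X$ is smooth with abelian stabilizers, and take $t$ such that $K_X+tD_X$ is big. By Proposition~\ref{invariance}, $R(X,t)$ is the log canonical ring of the klt pair $(X,tD_X)$. By \cite{BCHM}, it is finitely generated and $X\dashrightarrow X_t$ is the log canonical model. This map extracts no divisor, so it pushes $D_X$ forward to $D_{X_t}$. Hence $(X_t,tD_{X_t})$ is klt with ample log canonical divisor.

A $G$-birational map identifies the rings, and therefore the models. An element of the normalizer permutes the $p$-inertial divisors over $X$, so it too acts on $R(X,t)$. It is thus an automorphism of the pair $(X_t,tD_{X_t})$. A projective lc pair with ample log canonical divisor has only finitely many automorphisms \cite{KP}.
\end{proof}

\section{Fixed Points and Positivity}

In this section, $A$ is an elementary abelian $p$-group, $X$ is a smooth $A$-variety of dimension $n$, and $D=D_X$.

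If $H\subset A$ has rank $r$, then every component of $X^H$ has codimension at least $r$. Following Esser, we call a component $F$ of codimension exactly $r$ a \textit{maximal rank stratum} for $H$. Diagonalizing the normal representation shows that exactly $r$ components $D_1,\ldots,D_r$ of $D$ contain $F$, and that their inertia groups give a decomposition $H=H_1\oplus\cdots\oplus H_r$ \cite[Lemma 2.1]{Esser}. Conversely, every stratum of $D$ is a maximal rank stratum for its generic stabilizer.

The \textit{axes} at $F$ are the components $W_i$ of $\bigcap_{j\neq i}D_j$ that contain $F$. Each $W_i$ is smooth, contains $F$ as a divisor, and has generic stabilizer $\bigoplus_{j\neq i}H_j$. If $F$ is $A$-invariant, so are all the strata containing it, because the $D_i$ have distinct inertia groups.

\begin{theorem}\label{positivity}
Let $F$ be a maximal rank stratum for $A$ that is not uniruled.
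\begin{enumerate}
\item The divisor $K_X+D$ is pseudoeffective.
\item If no axis at $F$ is uniruled, then $\vol(K_X+D)\geq\vol(K_F)$. In particular, if $F$ is also of general type, then $X$ is of $A$-general type.
\end{enumerate}
\end{theorem}

We use three standard tools.

\textit{Adjunction} \cite[Sections 4.1 and 4.2]{Kollar}. The lc centers $V$ of a dlt pair $(Y,\Delta)$ are normal, and $(K_Y+\Delta)|_V\sim_\Q K_V+\Diff_V(\Delta)$ with $\Diff_V(\Delta)\geq0$. An lc center of codimension one in $V$ has coefficient $1$ in the different. If all nonzero coefficients of $\Delta$ are at least $1/2$, the same is true of $\Diff_V(\Delta)$. This follows by iterating the formula $1-1/m+\sum_j \ell_jb_j/m$ for the coefficients of a divisorial different, where the $b_j$ are coefficients of $\Delta$ and $m\geq1$, $\ell_j\geq0$ are integers.

\textit{Vanishing} \cite{Ambro}, \cite[Theorem 11.1]{Fujino}. Let $(Y,\Delta)$ be lc, and let $f\colon Y\to Z$ be a contraction with $-(K_Y+\Delta)$ relatively ample. If $V$ is a reduced union of lc centers, then $R^1f_*\mathcal{I}_V=0$. Thus $\cO_Z\to f_*\cO_V$ is surjective, that is,
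\begin{equation}\label{connected}
f_*\cO_V=\cO_{f(V)}.
\end{equation}
In particular, $f|_V$ has connected fibers, and it is an immersion at any point that is isolated in its fiber.

\textit{The minimal model program} (MMP) \cite{BCHM}, in its equivariant form \cite{Prokhorov}. Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair and let $M$ be ample, both invariant under a finite group. For rational $\delta>0$, the equivariant $(K_Y+\Delta+\delta M)$-MMP with scaling of $M$ terminates. It ends with a nef divisor if $K_Y+\Delta+\delta M$ is pseudoeffective, and with a Mori fiber space otherwise. Every contraction in it, including a final fibration, is $(K_Y+\Delta)$-negative, so the pair remains dlt.

We will need to follow several strata through the MMP at once.

\begin{definition}
Let $\cF$ be a nonempty set of $A$-invariant, non-uniruled maximal rank strata for a subgroup $H\subset A$. We call $\cF$ \textit{saturated} if the following holds for every $F\in\cF$ and every axis $W$ at $F$: each $A$-invariant divisor over $W$ that is $A$-equivariantly birational to $F$ has a member of $\cF$ as its center.
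\end{definition}

An equivariant birational map between smooth $A$-varieties preserves this property, provided it is an isomorphism at the generic point of every member. By a \textit{copy} of $F$ we mean an $A$-invariant subvariety that is $A$-equivariantly birational to $F$.

\begin{lemma}\label{copies}
Let $F$ be an $A$-invariant, non-uniruled maximal rank stratum for $H$. The copies of $F$ in $X$ form a saturated set. If $W$ is an axis at $F$, then every copy of $W$ contains a copy of $F$.
\end{lemma}

\begin{proof}
A copy of a maximal rank stratum has the same dimension and generic stabilizer. It is therefore a maximal rank stratum for the same group, and in particular it is smooth. An exceptional divisor over a smooth variety is ruled, by Abhyankar's lemma. So a divisor over a smooth variety that is birational to $F$ must be a divisor on that variety. Applying this to the axes gives the first assertion, and applying it to a copy of $W$ gives the second.
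\end{proof}

\begin{proposition}\label{survival}
Let $\cF$ be saturated. Let $B\leq D$ be an $A$-invariant reduced divisor that includes every component of $D$ containing a member of $\cF$. Then every contraction in an $A$-equivariant $(K_X+B)$-MMP is birational, and is an isomorphism at the generic point of every member of $\cF$. Consequently $K_X+B$ is pseudoeffective.
\end{proposition}

\begin{proof}
Suppose that the MMP has reached $(X',B')$, and that $X\dashrightarrow X'$ is an isomorphism at the generic point of every member. The strict transforms of the members and of their axes are then lc centers of $(X',B')$. We denote them by the same letters. Let $f\colon X'\to Z$ be the next contraction, and fix $F\in\cF$.

\textit{Step 1: $F\to f(F)$ is birational.} Otherwise, by \eqref{connected}, its general fiber has positive dimension. The divisor $-(K_F+\Diff_F(B'))$ is ample on this fiber, so $F$ is uniruled by \cite{MM}, a contradiction. This finishes the inductive step if $F=X'$, so assume that $F$ has positive codimension.

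\textit{Step 2: $f$ is generically finite on each axis $W$ at $F$.} Otherwise $f(W)=f(F)$. The generic fiber $C$ of $W\to f(W)$ is then a smooth, geometrically connected curve over $k(F)$, with
\[
\deg\bigl(K_C+\Diff_W(B')|_C\bigr)<0.
\]
It has a rational point given by $F$, so $C\cong\PP^1_{k(F)}$.

The group $H$ acts trivially on $f(F)$, and acts on $W$ through a quotient of order $p$. This quotient therefore acts faithfully on $C$ over $k(F)$. One of its two fixed points is $F$, so the other is also rational. Let $F'\subset W$ be the closure of the second point. Since $A$ commutes with $H$ and preserves $W$ and $F$, it preserves $F'$. The map $f$ identifies $F'$ with $F$, birationally and equivariantly. By saturation, $F'\in\cF$. Then both $F$ and $F'$ have coefficient $1$ in $\Diff_W(B')$, contradicting the displayed inequality.

\textit{Step 3: $f$ is an isomorphism near a general point $x\in F$.} Let $W$ be an axis at $F$. By Step 2, the union of the positive-dimensional fiber components of $f|_W$ is a proper closed subset of $W$. If it contained the divisor $F$, then $F$ would be one of its components and would be covered by contracted curves, contrary to Step 1. Hence $x$ is isolated in its fiber on every axis.

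Let $V$ be the union of the axes at $F$. By \eqref{connected}, $f|_V$ is an immersion at $x$. The tangent spaces of the axes span $T_xX'$, so $T_xV=T_xX'$ and $df_x$ is injective. Thus $x$ is isolated in its fiber in $X'$. Since $f$ is a contraction, it is birational and an isomorphism near $x$. The same holds for its flip if $f$ is small.

This completes the induction. If $K_X+B$ were not pseudoeffective, the MMP with scaling would end in a Mori fiber space for small $\delta$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positivity}]
Part (1) follows from Proposition~\ref{survival}, applied to the copies of $F$ and $B=D$.

For (2), choose an effective, $A$-invariant ample divisor $M$ not containing $F$. For rational $\delta>0$, the MMP gives a dlt model $(X',D')$ on which
\begin{equation}\label{nefmodel}
L\coloneqq K_{X'}+D'+\delta M' \text{ is nef, and } L^n=\vol(K_X+D+\delta M).
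\end{equation}
The map $X\dashrightarrow X'$ is an isomorphism at the generic point of every copy of $F$. It is therefore an isomorphism at the generic point of every subvariety containing such a copy.

Let $r$ be the rank of $A$, and let $V_j$ be the component of $D_1\cap\cdots\cap D_j$ containing $F$. We have a flag $X=V_0\supset V_1\supset\cdots\supset V_r=F$, whose strict transforms $V'_j$ are lc centers of $(X',D')$. We claim that
\begin{equation}\label{chain}
L^{n-j}\cdot V'_j\ \geq\ L^{n-j-1}\cdot V'_{j+1}\qquad\text{for } 0\leq j<r.
\end{equation}

Fix $j$. The quotient $A/(H_1\oplus\cdots\oplus H_j)$ acts faithfully on $V_j$, and the axis $W=W_{j+1}$ is an invariant, non-uniruled maximal rank stratum of $V_j$. By Lemma~\ref{copies}, its copies in $V_j$ form a saturated set $\cW$, and each of them contains a copy of $F$. Let $\mu\colon U\to V'_j$ be an equivariant resolution that is an isomorphism over the smooth locus. Then $V_j\dashrightarrow U$ is an isomorphism at the generic point of each member of $\cW$. So $\cW$ gives a saturated set in $U$. Let $B$ be the sum of the components of $D_U$ containing one of its members. By Proposition~\ref{survival}, $K_U+B$ is pseudoeffective, and hence
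\begin{equation}\label{psef}
(K_{V'_j}+\mu_*B)\cdot L^{n-j-1}\geq0.
\end{equation}

Each component of $B$ is the transform of a stratum of $D$ containing a copy of $F$. Its image in $V'_j$ is thus an lc center of codimension one. This image is not $V'_{j+1}$, because $H_{j+1}$ fixes $V_{j+1}$ pointwise and acts nontrivially on every copy of $W$. Therefore
\[
\Diff_{V'_j}(D')\geq\mu_*B+V'_{j+1}.
\]
The effective divisor $M'$ does not contain $V'_j$. Adjunction and \eqref{psef} now give
\[
L^{n-j}\cdot V'_j\geq\bigl(K_{V'_j}+\Diff_{V'_j}(D')\bigr)\cdot L^{n-j-1}\geq L^{n-j-1}\cdot V'_{j+1},
\]
which proves \eqref{chain}.

Finally, $L|_{V'_r}$ is nef and is the sum of $K_{V'_r}$ and an effective divisor. Pluricanonical forms on $F$ give sections of its multiples, so $L^{n-r}\cdot V'_r\geq\vol(K_F)$. Together with \eqref{nefmodel} and \eqref{chain}, this yields $\vol(K_X+D+\delta M)\geq\vol(K_F)$. Let $\delta\to0$.
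\end{proof}

The $(s-1)$-simplices of Esser's complex $\mathcal{D}_A(X)$ correspond to the maximal rank strata of codimension $s$. We obtain a purely combinatorial criterion for the existence of a canonical model.

\begin{corollary}\label{thick}
Let $X$ be a smooth $G$-variety of dimension $n\geq2$, and let $A\subset G$ be isomorphic to $(\Z/p)^n$. Suppose that $\mathcal{D}_A(X)$ has an $(n-1)$-simplex, each of whose facets lies in at least three $(n-1)$-simplices. Then $X$ is of $G$-general type, and the normalizer of $G$ in $\Bir(X)$ is finite.
\end{corollary}

\begin{proof}
The simplex corresponds to an $A$-fixed point, and its facets correspond to the axes. The top-dimensional simplices containing a given facet correspond to the $A$-fixed points on that axis. Since $A$ acts on the axis through a group of order $p$, an axis with three fixed points cannot be rational. Apply Theorems~\ref{positivity} and~\ref{models}.
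\end{proof}

By running a similar argument on the quotient $X/A$, we can remove the boundary altogether when $p$ is large.

\begin{theorem}\label{largep}
Let $A\cong(\Z/p)^n$ fix a point $x$ of the smooth $A$-variety $X$ of dimension $n$. If no axis at $x$ is rational and $p>3n$, then $X$ is of general type.
\end{theorem}

\begin{proof}
Let $\pi\colon X\to Y=X/A$ be the quotient, and use a bar for reduced images in $Y$. Then
\[
K_X+D=\pi^*(K_Y+\bar D),\qquad K_X=\pi^*\bigl(K_Y+(1-\tfrac1p)\bar D\bigr).
\]
The pair $(Y,\bar D)$ is $\Q$-factorial and lc. It is snc at the generic points of its lc centers, since the generic stabilizer of a stratum of $D$ is generated by reflections and distinct branches have distinct inertia groups. Hence it is dlt.

Fix an axis at $x$, let $H$ be its generic stabilizer, and let $\cW$ be the saturated set of its copies. Let $B$ be the sum of the components of $D$ containing a member of $\cW$. We will show that
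\[
K_Y+\Delta\ \text{ is pseudoeffective, where }\ \Delta\coloneqq\bar B+\tfrac23(\bar D-\bar B).
\]
As in Proposition~\ref{survival}, suppose that a $(K_Y+\Delta)$-MMP has reached $(Y',\Delta')$, and that $Y\dashrightarrow Y'$ is an isomorphism at the generic point of $\bar W$ for all $W\in\cW$. It suffices to show that the next contraction $f\colon Y'\to Z$ is an isomorphism at these points too.

Fix $W\in\cW$, and let $S\subset Y'$ be the transform of $\bar W$. It is an lc center, so it is the smooth curve $W/A$. Let $g$ be its genus, and let $m$ be the number of $A$-fixed points on $W$. Since $W$ is irrational, we have $g\geq1$ or $m\geq3$.

\textit{Step 1: $f$ does not contract $S$.} We first prove that
\begin{equation}\label{degree}
(K_{Y'}+\bar D')\cdot S\geq2g-2+m.
\end{equation}
Take $M=\pi^*N$, where $N$ is an effective ample divisor on $Y$ avoiding the images of the $A$-fixed points. Let $Y_\delta$ be the quotient by $A$ of the model \eqref{nefmodel}, and let $\bar L$ be the nef divisor on $Y_\delta$ to which $L$ descends. Every $A$-fixed point is a copy of $x$, so the map from $X$ to that model is an isomorphism near all of them. Adjunction and the Riemann--Hurwitz formula give
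\[
L\cdot W\geq 2g(W)-2+m=p(2g-2+m).
\]
Thus $\bar L$ has degree at least $2g-2+m$ on the transform of $S$.

Let $a,b,c$ be the projections from the normalized common graph to $Y$, $Y'$ and $Y_\delta$. With compatible canonical divisors, we have $a^*(K_Y+\bar D+\delta N)\geq c^*\bar L$. The map $Y\dashrightarrow Y'$ extracts no divisor, so pushing forward gives $K_{Y'}+\bar D'+\delta N'\geq b_*c^*\bar L$. Since $c^*\bar L$ is nef, the negativity lemma shows that
\[
b^*(K_{Y'}+\bar D'+\delta N')-c^*\bar L\geq0.
\]
This divisor vanishes near the generic point of $S$, where all three models agree. Intersecting it with the transform of $S$ and letting $\delta\to0$ proves \eqref{degree}.

Adjunction also gives $(K_{Y'}+\bar B')\cdot S\geq2g-2$. Since $\Delta'=\frac13\bar B'+\frac23\bar D'$, we conclude that
\[
(K_{Y'}+\Delta')\cdot S\geq2g-2+\tfrac23m\geq0.
\]
So $S$ is not contracted, and $S\cong f(S)$ by \eqref{connected}. If $n=1$, this completes the inductive step.

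\textit{Step 2: $f$ is generically finite on the surface strata through $S$.} Let $T$ be an axis at $W$, and let $T'\subset Y'$ be the transform of $\bar T$. Suppose that $f(T')=f(S)$. The generic fiber $C$ of $T'\to f(S)$ is a projective line over $k(S)$, and $\Diff_{T'}(\Delta')$ has degree less than $2$ on it. The point given by $S$ has coefficient $1$, and all other nonzero coefficients are at least $1/2$. So the different is supported on $S$ and at most one further point of $C$, which must be rational.

The abelian extension $k(T)/k(T')$ is unramified over the rest of $C$. Indeed, a point outside the different does not lie on the effective $\Q$-Cartier divisor $\bar D'-\bar B'$. Over a neighborhood of such a point, $K_{Y'}+\Delta'$ pulls back to the canonical divisor plus the reduced preimage of $\bar B'$ on the normalization of $Y'$ in $k(X)$. Iterated divisorial adjunction gives an effective different on the normalized transform of $T$. By the Riemann--Hurwitz formula, ramification of index $e$ would force the coefficient of the different on $T'$ to be at least $1-1/e$.

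The extension is ramified at $S$, with inertia group the image of $H$. The second point therefore exists. It has the same inertia group, because the local monodromies at the two points are inverse to each other. The subextension $k(T)^H/k(T')$ is then unramified on all of $C$. So it is a constant field extension, and its fiber over $S$ shows that its field of constants is $k(W)$. It follows that the second point lies under a unique divisor over $T$, whose function field is $A$-equivariantly isomorphic to $k(W)$. By saturation, this divisor is a member of $\cW$. The second point thus has coefficient $1$ in the different, contradicting the bound on its degree.

Step 3 of Proposition~\ref{survival} now applies to the union of the surface strata through $S$, since $(Y',\Delta')$ is snc at a general point of $S$. This completes the induction and shows that $K_Y+\Delta$ is pseudoeffective.

Carry out this construction for each of the $n$ axes at $x$, obtaining divisors $B_1,\ldots,B_n$. The inertia group of a component of $B_i$ lies in $\bigoplus_{j\neq i}H_j$. These $n$ subgroups have trivial intersection, so no component of $D$ belongs to every $B_i$. Averaging shows that
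\[
K_Y+\bigl(1-\tfrac1{3n}\bigr)\bar D
\]
is pseudoeffective. By Theorem~\ref{positivity}, $K_Y+\bar D$ is big. Hence $K_Y+s\bar D$ is big for $1-\frac1{3n}<s\leq1$. Taking $s=1-\frac1p$ shows that $K_X$ is big.
\end{proof}

\begin{example}[Sharpness]\label{sharp}
All $n$ axes are needed in Theorems~\ref{positivity}(2) and~\ref{largep}. Let $C$ be an irrational curve on which $\Z/p$ acts faithfully with a fixed point. The product action on $C^{n-1}\times\PP^1$ has a fixed point with $n-1$ irrational axes, yet it commutes with $\mathbb{G}_m$.

The bound on $p$ has the right order of growth. For $p$ odd, let $(\Z/p)^n$ act by scaling the $x_i$ on
\[
y^2=1+x_1^p+\cdots+x_n^p.
\]
The axes at the smooth fixed point $x=0$, $y=1$ have genus $(p-1)/2$. This variety is birational to a double cover of $\PP^n$ branched in degree $p+1$, so it is not of general type when $p\leq2n+1$.
\end{example}

\section{Applications}

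On a variety of Picard number one, big divisors are ample. Such a variety is therefore recovered from its canonical ring as soon as that ring is large.

\begin{theorem}\label{torelli}
Let $X$ be a smooth $G$-variety of dimension $n$ and Picard number one. Assume one of the following:
\begin{enumerate}
\item an abelian subgroup of $G$ of rank $n$ has a fixed point, and $X$ is neither $\PP^n$ nor a quadric;
\item an elementary abelian $p$-subgroup of $G$ has a maximal rank stratum of positive dimension and general type.
\end{enumerate}
Then every $G$-birational map from $X$ to a smooth $G$-variety of Picard number one is an isomorphism. The normalizer of $G$ in $\Bir(X)$ is a finite group of automorphisms of $X$.
\end{theorem}

\begin{proof}
In case (1), the abelian subgroup contains $A\cong(\Z/p)^n$ for some prime $p$. In case (2), let $A$ be the given subgroup. We form $D_X$ and $R(X,1)$ with respect to $A$, and claim that $K_X+D_X$ is ample.

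In case (2), its restriction to the stratum is big by adjunction, which proves the claim. In case (1), suppose that the claim fails. Then $-K_X-D_X$ is nef. Since $D_X$ has at least $n$ components, $X$ is a Fano variety of index at least $n$. By the theorem of Kobayashi and Ochiai \cite{KO}, it is $\PP^n$ or a quadric, contrary to the hypothesis.

Proposition~\ref{invariance} now gives $X=\Proj R(X,1)$. Let $\varphi\colon X\dashrightarrow X'$ be a $G$-birational map, with $X'$ smooth of Picard number one. It identifies $R(X,1)$ with $R(X',1)$. Hence $K_{X'}+D_{X'}$ is big, and therefore ample. So $X'=\Proj R(X',1)$ and $\varphi$ is an isomorphism.

An element of the normalizer is a $G$-birational map from $X$ to itself, once the action on the target is twisted by an automorphism of $G$. It is therefore biregular. Finiteness follows from Theorem~\ref{models}.
\end{proof}

\begin{corollary}\label{linearization}
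Let $G$ be abelian of rank at least $n$, and let $X$ be a smooth $G$-variety of dimension $n$ and Picard number one. The action is linearizable if and only if it has a fixed point and $X$ is $\PP^n$ or a quadric.
\end{corollary}

\begin{proof}
For abelian groups, having a fixed point is a birational invariant of smooth projective varieties \cite[Appendix A]{RY1}. So a linearizable action has one, and then $G$ has rank exactly $n$. If $X$ were neither $\PP^n$ nor a quadric, Theorem~\ref{torelli} would make it isomorphic to $\PP^n$, a contradiction.

Conversely, a projective action on $\PP(V)$ with a fixed point lifts to $V$, by requiring it to be trivial on the corresponding line $\ell$. This handles $\PP^n$. For a quadric in $\PP(V)$, projection from the fixed point is a $G$-birational map onto $\PP(V/\ell)$.
\end{proof}

Reichstein and Youssin \cite{RY2} showed that faithful $n$-dimensional representations $\chi_1\oplus\cdots\oplus\chi_n$ of an abelian group are classified birationally by $\pm\chi_1\wedge\cdots\wedge\chi_n$. Together with the two results above, this completes the birational classification of abelian actions of rank $n$ with a fixed point on smooth projective $n$-folds of Picard number one.

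\begin{example}[Hypersurfaces]
Let $n,d\geq3$, and let $f$ be a binary form of degree $d$ with distinct roots. The group $G=(\Z/d)^n$ acts on
\[
X_f=\{f(x_0,x_1)+x_2^d+\cdots+x_{n+1}^d=0\}\subset\PP^{n+1}
\]
by scaling the last $n$ coordinates. These actions are not linearizable by \cite{Esser}, but for fixed $n$ and $d$ they all have the same dual complex. By Theorem~\ref{torelli}, every $G$-birational map $X_f\dashrightarrow X_{f'}$ is a projective linear isomorphism. This holds even though $X_f$ is not $G$-birationally rigid for $d\leq n$: the function $x_2/x_3$ then defines an equivariant fibration with Fano fibers.
\end{example}

\begin{example}[Cremona Groups]\label{cremona}
Let $n\geq3$, and for distinct $\lambda_0,\ldots,\lambda_{n+2}\in k$ let
\[
X=\Bigl\{\sum x_i^2=\sum\lambda_ix_i^2=0\Bigr\}\subset\PP^{n+2}.
\]
This variety is rational of Picard number one. The sign changes of the coordinates form a group $G\cong(\Z/2)^{n+2}$, and those of the last $n$ coordinates have common fixed points. By Theorem~\ref{torelli}, a birational map commuting with $G$ is a linear automorphism. It commutes with each reflection, so it is diagonal, say with entries $t_i$. Since it preserves the pencil, $t_i^2=\alpha+\beta\lambda_i$ and $\lambda_it_i^2=\gamma+\eta\lambda_i$ for some constants. The $\lambda_i$ are distinct, so $\beta=0$ and the map lies in $G$. Thus the finite group $G$ is a maximal abelian subgroup of $\Cr_n$.
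\end{example}

\begin{example}[Symmetric Groups]
Let $N\geq8$. The symmetric group $S_N$ acts on the rational variety $\overline{M}_{0,N}$. Write its boundary as $\sum_{2\leq j\leq N/2}B_j$, where $B_j$ parametrizes curves with a node separating $j$ marked points from the rest. Each component of the snc divisor $B_2$ is fixed by a transposition. By \cite{KMc},
\[
K_{\overline{M}_{0,N}}=\sum_j\Bigl(\frac{j(N-j)}{N-1}-2\Bigr)B_j.
\]
Hence $K_{\overline{M}_{0,N}}+B_2$ has positive coefficient along every boundary divisor. It is big, because the boundary supports an ample divisor. By Proposition~\ref{invariance} and Theorem~\ref{models}, this copy of $S_N$ has finite normalizer in $\Cr_{N-3}$.
\end{example}

A linear action of $(\Z/p)^n$ on $\PP^n$ has $K_X+D_X\sim0$, and its dual complex is a sphere. In higher Picard number, these two properties do not imply linearizability.

\begin{example}[A Log Calabi--Yau Action]\label{cy}
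Let $P(u_1,u_2,u_3)$ be a general polynomial of degree one in each variable. Let $X$ be the smooth double cover of $(\PP^1)^3$ given by $y^2=P(x_1^2,x_2^2,x_3^2)$, with $G=(\Z/2)^3$ changing the signs of the $x_i$. The divisors $\{x_i=0\}$ are fixed by the corresponding involutions. The divisors $\{x_i=\infty\}$ are not, since $y/x_i$ changes sign. Thus $K_X+D_X\sim0$, and the dual complex consists of two triangles glued along their boundaries. However, the projection to $S=\PP^1\times\PP^1$ is a standard conic bundle whose discriminant $\Gamma$ lies in $|-2K_S|$. Since $|2K_S+\Gamma|\neq\emptyset$, the threefold $X$ is irrational by Shokurov's criterion \cite{Shokurov}.
\end{example}

Examples~\ref{sharp} and~\ref{cy} leave two problems open.

\begin{question}
Does Theorem~\ref{largep} hold for all $p>2n+1$? For which $p$ and $n$ is every action of $(\Z/p)^n$ on a smooth projective $n$-fold with a fixed point and $K_X+D_X\sim0$ linearizable?
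\end{question}

\begin{thebibliography}{99}

\bibitem{Ambro} F. Ambro, \textit{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem{BB} L. Bayle and A. Beauville, \textit{Birational involutions of $\PP^2$}, Asian J. Math. \textbf{4} (2000), 11--17.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BPV} J. Blanc, I. Pan, and T. Vust, \textit{Sur un th\'eor\`eme de Castelnuovo}, Bull. Braz. Math. Soc. \textbf{39} (2008), 61--80.

\bibitem{dFKX} T. de Fernex, J. Koll\'ar, and C. Xu, \textit{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem{Esser} L. Esser, \textit{The dual complex of a $G$-variety}, arXiv preprint (2023).

\bibitem{Fujino} O. Fujino, \textit{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

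\bibitem{KMc} S. Keel and J. McKernan, \textit{Contractible extremal rays on $\overline{M}_{0,n}$}, Handbook of Moduli, Vol. II, International Press, 2013, 115--130.

\bibitem{KO} S. Kobayashi and T. Ochiai, \textit{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem{Kollar} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem{KZ} J. Koll\'ar and Z. Zhuang, \textit{Essential dimension of isogenies}, arXiv preprint (2024).

\bibitem{KP} S. Kov\'acs and Zs. Patakfalvi, \textit{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017), 959--1021.

\bibitem{KT1} A. Kresch and Yu. Tschinkel, \textit{Equivariant birational types and Burnside volume}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 1013--1052.

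\bibitem{KT2} A. Kresch and Yu. Tschinkel, \textit{Invariants in equivariant birational geometry}, arXiv:2602.23998.

\bibitem{Loginov} K. Loginov, \textit{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem{MM} Y. Miyaoka and S. Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem{Moraga} J. Moraga, \textit{Kawamata log terminal singularities of full rank}, arXiv:2007.10322.

\bibitem{PSY} A. Pinardin, A. Sarikyan, and E. Yasinsky, \textit{Linearization problem for finite subgroups of the plane Cremona group}, arXiv:2412.12022.

\bibitem{Prokhorov} Yu. Prokhorov, \textit{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem{RY1} Z. Reichstein and B. Youssin, \textit{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

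\bibitem{RY2} Z. Reichstein and B. Youssin, \textit{A birational invariant for algebraic group actions}, Pacific J. Math. \textbf{204} (2002), 223--246.

\bibitem{Shokurov} V. V. Shokurov, \textit{Prym varieties: theory and applications}, Math. USSR-Izv. \textbf{23} (1984), 83--147.

\end{thebibliography}

\end{document}
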